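# The spectrum of translation automorphisms in quantum field theory: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybalski described the pure-point, absolutely continuous and singular-continuous Arveson spectra of the translations in a quantum field theory with a vacuum. His proof rests on Buchholz's harmonic analysis of local operators. We give a short proof from the axioms, using one application of the Hahn–Banach theorem and one second-order Taylor estimate. The method also decides the case he left open. The singular-continuous spectrum of space translations is always empty on normal functionals. On observables it is empty in space dimension $s\ge3$, and it can be non-empty for $s=1,2$.

## 1. Setting and results

### Assumptions

We use the assumptions of [D, §5]. Let $\mathcal O\mapsto\mathfrak A(\mathcal O)\subset B(\mathcal H)$ be an isotonous, local net of unital $C^*$-algebras over bounded open regions of $\mathbb R^{s+1}$. Elements of these algebras are called *local*. Their norm closure $\mathfrak A$ acts irreducibly on the infinite-dimensional Hilbert space $\mathcal H$.

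The translations $U(x)$ are strongly continuous, have spectrum in the closed forward light cone, and fix a unit vector $\Omega$. The automorphisms $\alpha_x=\operatorname{Ad}U(x)$ map $\mathfrak A(\mathcal O)$ onto $\mathfrak A(\mathcal O+x)$, and $x\mapsto\alpha_xA$ is norm continuous for $A\in\mathfrak A$. We write $\beta$ for the subgroup of space translations, $H$ for the Hamiltonian, and $\omega_0=\langle\Omega,\cdot\,\Omega\rangle$.

Put $\mathcal T=B(\mathcal H)_*$ and $\mathcal T_0=\{\varphi\in\mathcal T:\varphi(I)=0\}$. Let $Q_E$ be the spectral projection of $H$ for $[0,E]$. Let $S_E$ be the set of normal states supported in $Q_E\mathcal H$, and let $\mathcal T_{\rm bd}$ be the span of all the $S_E$.

### Spectral notions

Let $\gamma$ be $\alpha$ or $\beta$. For $\varphi\in\mathcal T$ and $A\in\mathfrak A$, set

$$u_{\varphi,A}(x)=\varphi(\gamma_xA),\qquad M_qu=\lim_{L\to\infty}\frac1{|K_L|}\int_{K_L}e^{-iqx}u(x)\,dx .$$

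As in [D], $K_L=[-L,L]^s$ for $\beta$, and $K_L=[-L^\varepsilon,L^\varepsilon]\times[-L,L]^s$ for $\alpha$, with $0<\varepsilon<1$. A hat denotes the distributional Fourier transform.

- $\mathfrak A_{\rm pp}$ is the closed span of the eigenvectors of $\gamma$, and $\mathrm{Sp}_{\rm pp}\gamma$ is the set of eigenvalues.
- $\mathfrak A_{\rm c}$ consists of the $A$ with $M_qu_{\varphi,A}=0$ for all $q$ and all $\varphi\in\mathcal T$.
- $\mathfrak A_{\rm ac}$ is the norm closure of the space of $A\in\mathfrak A_{\rm c}$ with $\hat u_{\varphi,A}\in L^1$ for all $\varphi\in\mathcal T_{\rm bd}$.

The sets $\mathrm{Sp}_{\rm c}\gamma$ and $\mathrm{Sp}_{\rm ac}\gamma$ are the closures of $\bigcup\operatorname{supp}\hat u_{\varphi,A}$, where $\varphi$ runs over $\mathcal T$ and $A$ over $\mathfrak A_{\rm c}$ or $\mathfrak A_{\rm ac}$, respectively. The set $\mathrm{Sp}_{\rm sc}\gamma$ is defined in the same way from the action on $\mathfrak A_{\rm c}/\mathfrak A_{\rm ac}$, paired with the dual of this quotient. It is empty exactly when the quotient is zero, and it lies in $\{0\}$ when the action on the quotient is trivial.

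For the transposed action $\gamma^*$ on $\mathcal T$, exchange the roles of $A$ and $\varphi$, and use the local operators in place of $\mathcal T_{\rm bd}$.

### Results

The main result of [D] that holds in every such theory consists of Theorems 5.1 and 5.4 there. The following theorem contains both.

**Theorem 1.**

**(a)** For $\gamma=\alpha$ and for $\gamma=\beta$,
$$\mathfrak A_{\rm pp}=\mathbb CI,\qquad \mathfrak A_{\rm c}=\ker\omega_0,\qquad \mathcal T_{\rm pp}=\mathbb C\omega_0,\qquad \mathcal T_{\rm c}=\mathcal T_0 .$$
Thus $\mathfrak A=\mathfrak A_{\rm pp}\oplus\mathfrak A_{\rm c}$ and $\mathcal T=\mathcal T_{\rm pp}\oplus\mathcal T_{\rm c}$. Moreover, $\mathrm{Sp}_{\rm pp}\gamma=\mathrm{Sp}_{\rm pp}\gamma^*=\{0\}$ and $\mathrm{Sp}_{\rm c}\gamma=\mathrm{Sp}_{\rm c}\gamma^*$.

**(b)** $\mathrm{Sp}_{\rm sc}\beta^*=\emptyset$ and $\mathrm{Sp}_{\rm sc}\beta\subset\{0\}$.

**(c)** $\mathrm{Sp}_{\rm ac}\beta=\mathrm{Sp}_{\rm ac}\beta^*=\mathbb R^s$.

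In place of (b), [D] proves that both singular-continuous spectra lie in $\{0\}$, and asks whether the point $0$ can be excluded in general. It is excluded there only under additional hypotheses [D, Theorems 6.2 and A.3]. Part (b) answers the question for $\beta^*$, and the next theorem answers it for $\beta$.

**Theorem 2.** If $s\ge3$, then $\mathrm{Sp}_{\rm sc}\beta=\emptyset$. For $s=1$ and $s=2$ there are theories with $\mathrm{Sp}_{\rm sc}\beta=\{0\}$.

### Previous work and what is new

The only previous proof I know is that of [D]. It obtains (a) from weak\* limit points of averaged states and from general duality theorems for groups of isometries. Its main input for the rest is Buchholz's estimate [B], for local $A$:

$$\sup_{\omega\in S_E}\int|p|^{s+1+\epsilon}\,|\hat u_{\omega,A}(p)|^2\,d^sp<\infty\qquad(\epsilon>0).\tag{1}$$

Herdegen [He] extended and sharpened this analysis. The known route to such bounds (see [He, §§2–3]) cuts $A$ into infinitely many nonlocal pieces according to their energy transfer. It controls the commutators of the pieces, applies Buchholz's lemma on the kernels of powers of an operator to each piece, and sums over scales.

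Our proof neither uses nor reproduces that argument. It has two ingredients.

1. Commutator functionals span a dense subspace of $\mathcal T_0$. For them, locality makes $u_{\varphi,A}$ compactly supported in space. This replaces the limit points and the duality theorems.
2. The energy is still non-negative after a local unitary has been applied. Expanding this fact to second order replaces (1). Only strictly local operators occur, and for smooth $A$ the weight improves from $|p|^{s+1+\epsilon}$ to $|p|^2$.

The first ingredient is dual to the standard clustering argument from irreducibility. The second adapts the variational idea behind Bloch's theorem on currents [Bo] and the bounds on derivatives of canonical fields [GJ, Hb]; here locality takes the place of the canonical commutation relations. The use of analyticity in (c) comes from [B] and [D, Lemma 5.3].

Section 2 is the complete proof of Theorem 1. Section 3 proves Theorem 2 and recovers [D, Theorem 6.2]. The appendix supplies the remaining spectral statements of [D, Theorems 4.3 and 5.2], for which I claim no new idea. The conditional existence theorem for particles [D, Theorem 6.3] does not depend on these spectral theorems and is not treated here.

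## 2. Proof of Theorem 1

Call a local operator $A$ *smooth* if $x\mapsto\alpha_xA$ is $C^\infty$ in norm. Its derivatives $\partial_\mu A$ at $x=0$ are again smooth local operators, because the local algebras are norm closed. Smearing with functions in $C_c^\infty(\mathbb R^{s+1})$ shows that the smooth local operators are dense in $\mathfrak A$.

**Lemma 1.** The functionals $\psi_B=\psi([B,\cdot\,])$, with $\psi\in\mathcal T$ and $B$ local, span a dense subspace of $\mathcal T_0$.

*Proof.* They lie in $\mathcal T_0$. An operator in $B(\mathcal H)=\mathcal T^*$ that annihilates all of them commutes with $\mathfrak A$. It is therefore a scalar, and so annihilates $\mathcal T_0$. Apply the Hahn–Banach theorem. ∎

**Lemma 2.** For each smooth local $A$ there is a constant $C_A$ such that, for all $E\geq 0$, $\omega\in S_E$ and $\mu=0,\dots,s$,

$$\int_{\mathbb R^s}|\omega(\beta_x\partial_\mu A)|^2\,dx\le C_A\,\omega(H).$$

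*Proof.* We may assume $A=A^*$. The vectors $v=e_0\pm e_j$ span $\mathbb R^{s+1}$, so it suffices to treat the derivative along one of them. Denote this derivative by a dot. By the spectrum condition, $U(tv)=e^{itK}$ with $0\le K\le2H$.

Let $B=B^*$ be smooth and local, and put $W=e^{iB}$. For $\xi\in Q_E\mathcal H$, the vector $U(tv)W\xi=\alpha_{tv}(W)U(tv)\xi$ is differentiable in $t$. Hence $W\xi$ is in the domain of $K$, and $KW\xi=WK\xi-i\dot W\xi$. Duhamel's formula $\dot W=i\int_0^1e^{i(1-\tau)B}\dot Be^{i\tau B}d\tau$ gives

$$0\le\langle W\xi,KW\xi\rangle=\langle\xi,K\xi\rangle+\int_0^1\langle\xi,e^{-i\tau B}\dot Be^{i\tau B}\xi\rangle\,d\tau .$$

Now $\|e^{-i\tau B}\dot Be^{i\tau B}-\dot B\|\le\tau\|[B,\dot B]\|$, and $\omega$ is a mixture of such vector states. Therefore

$$0\le\omega(K)+\omega(\dot B)+\tfrac12\|[B,\dot B]\|.\tag{2}$$

Take $B=\int f(x)\beta_xA\,dx$, where $f$ is real, bounded, measurable and compactly supported. By locality we can fix a finite $c>\int\|[A,\beta_x\dot A]\|\,dx$. The Cauchy–Schwarz inequality gives

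$$\|[B,\dot B]\|\le\iint|f(x)|\,|f(x+y)|\,\|[A,\beta_y\dot A]\|\,dx\,dy\le c\|f\|_2^2 .$$

With $w(x)=\omega(\beta_x\dot A)$, inequality (2) yields $0\le\omega(K)+\int fw+\frac c2\|f\|_2^2$. Choose $f=-w/c$ on the ball of radius $R$ and $f=0$ outside it. Letting $R\to\infty$, we obtain $\|w\|_2^2\le2c\,\omega(K)\le4c\,\omega(H)$. ∎

**Proof of (a).** For local $A$ and $B$, there is an $r$ such that $\psi_B(\alpha_{(t,x)}A)=0$ whenever $|x|>|t|+r$. Thus $u_{\psi_B,A}$ vanishes outside a fraction of $K_L$ that tends to zero, and $M_qu_{\psi_B,A}=0$.

Since $|u_{\varphi,A}|\le\|\varphi\|\|A\|$, Lemma 1 extends this to all $\varphi\in\mathcal T_0$ and $A\in\mathfrak A$. Applying it to $\varphi-\varphi(I)\omega_0$ gives

$$M_qu_{\varphi,A}=\delta_{q,0}\,\varphi(I)\,\omega_0(A)\qquad(\varphi\in\mathcal T,\ A\in\mathfrak A).\tag{3}$$

This identifies $\mathfrak A_{\rm c}$ and $\mathcal T_{\rm c}$. If $A$ or $\varphi$ is an eigenvector with eigenvalue $q$, the left side of (3) equals $\varphi(A)$. Hence $q=0$, and the eigenvector is a multiple of $I$ or $\omega_0$, respectively. The two continuous spectra agree because $u_{\varphi,\,A-\omega_0(A)I}=u_{\varphi-\varphi(I)\omega_0,\,A}$. ∎

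From here until the appendix, $\gamma=\beta$.

**Proof of (b).** For $h\in C_c^\infty(\mathbb R^s)$, put $\varphi=\int h(y)\,\psi_B\circ\beta_y\,dy\in\mathcal T_0$. Then $u_{\varphi,A}\in C_c^\infty$ for every local $A$, so $\varphi\in\mathcal T_{\rm ac}$. Translations act norm continuously on $\mathcal T$, so such functionals approximate $\psi_B$. By Lemma 1, $\mathcal T_{\rm ac}=\mathcal T_0=\mathcal T_{\rm c}$. This says that $\mathrm{Sp}_{\rm sc}\beta^*=\emptyset$.

Next let $A$ be smooth and local, and let $\omega\in S_E$. By Lemma 2, $\hat u_{\omega,\partial_\mu A}\in L^2$. It is supported in $|p|\le2E$, since the momentum is bounded by $E$ on $Q_E\mathcal H$. So it lies in $L^1$. Also $\omega_0(\partial_\mu A)=0$, and hence $\partial_\mu A\in\mathfrak A_{\rm ac}$.

The formula $\alpha_yA-A=\int_0^1\sum_\mu y^\mu\partial_\mu(\alpha_{ty}A)\,dt$ and density now give

$$\alpha_yA-A\in\mathfrak A_{\rm ac}\qquad(A\in\mathfrak A,\ y\in\mathbb R^{s+1}).\tag{4}$$

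Thus $\beta$ acts trivially on $\mathfrak A_{\rm c}/\mathfrak A_{\rm ac}$, and $\mathrm{Sp}_{\rm sc}\beta\subset\{0\}$. ∎

**Proof of (c).** Since $\mathfrak A$ is not commutative, there are smooth local $A,B$ and $\psi\in\mathcal T$ with $\psi_B(A)\ne0$. The smooth function $u_{\psi_B,A}$ is non-zero and compactly supported, and hence so is its derivative $u_{\psi_B,\partial_1A}$. The Fourier transform of this derivative is analytic and non-zero, so its support is $\mathbb R^s$. We have just shown that $\psi_B\in\mathcal T_{\rm ac}$ and $\partial_1A\in\mathfrak A_{\rm ac}$. Both equalities follow. ∎

This completes the proof of Theorem 1.

## 3. The point zero: proof of Theorem 2

### Dimensions $s\ge3$

Let $A$ be smooth and local with $\omega_0(A)=0$, and let $\omega\in S_E$. By Lemma 1, $u=u_{\omega,A}=u_{\omega-\omega_0,A}$ is a uniform limit of compactly supported functions. So it vanishes at infinity.

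By Lemma 2, $\hat u$ agrees away from the origin with a compactly supported function $F$ such that $|p|F\in L^2$. For $s\ge3$, the function $|p|^{-1}$ is locally square integrable, so $F\in L^1$.

The distribution $\hat u-F$ is supported at the origin, so its inverse Fourier transform is a polynomial. This polynomial vanishes at infinity, by the decay of $u$ and the Riemann–Lebesgue lemma. Hence $\hat u=F\in L^1$, and $A\in\mathfrak A_{\rm ac}$. Such $A$ are dense in $\mathfrak A_{\rm c}$, so $\mathrm{Sp}_{\rm sc}\beta=\emptyset$.

### Dimensions $s=1,2$

We use the vacuum degeneracy of the free massless scalar field $\Phi$ in $2+1$ dimensions, which is discussed in [BW]. Work in the Fock representation. Let $\mathfrak A(\mathcal O)$ consist of the elements of $\{e^{i\Phi(f)}:\operatorname{supp}f\subset\mathcal O\}''$ on which $\alpha$ is norm continuous. This net satisfies the assumptions of Section 1. In particular, it is irreducible because smeared Weyl operators approximate Weyl operators strongly.

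For real $g\in C_c^\infty(\mathbb R^2)$, let $G$ solve the wave equation with Cauchy data $(g,0)$. The corresponding coherent unit vector $\xi_g$ has mean energy $\frac12\|\nabla g\|_2^2$ and satisfies

$$\langle\xi_g,e^{i\Phi(f)}\xi_g\rangle=e^{i\int Gf}\,\omega_0(e^{i\Phi(f)}).$$

Its state on $\mathfrak A(\mathcal O)$ depends only on $G|_{\mathcal O}$. Taking $G=1$ on larger and larger regions defines a translation-invariant state $\omega_1$ on $\mathfrak A$. Smeared Weyl operators show that $\omega_1\ne\omega_0$. Let $e$ be the first spatial unit vector.

**Claim.** Let $A\in\mathfrak A$. Suppose that, for every $\varphi\in\mathcal T_{\rm bd}$, the function $t\mapsto\varphi(\beta_{te}A)$ is the Fourier transform of a finite complex measure. Then $\omega_1(A)=\omega_0(A)$.

*Proof.* Put
$$X_{N,R}=\sum_{k=1}^N\frac1k\,(\beta_{kRe}A-\beta_{-kRe}A).$$
The sums $\sum_{k\le N}k^{-1}\sin k\theta$ are bounded uniformly in $N$ and $\theta$. Hence $\sup_{N,R}|\varphi(X_{N,R})|<\infty$ for each $\varphi\in\mathcal T_{\rm bd}$. By the uniform boundedness principle, $\|Q_1X_{N,R}Q_1\|\le C$ for all $N$ and $R$.

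Choose a smooth real $\chi$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[\frac34,\infty)$. Fix $N$, and for large $R$ set
$$g_R(x)=\sum_{k=1}^N\chi\!\left(\frac{\log|x-kRe|}{\log R}\right).$$
The summands have disjoint supports, and $\|\nabla g_R\|_2^2=2\pi N\|\chi'\|_2^2/\log R\to0$. Consequently $\|(I-Q_1)\xi_{g_R}\|\to0$.

For $1\le k\le N$, the function $g_R$ equals $1$ on the disc of radius $\sqrt R$ about $kRe$. It equals $0$ on the disc of the same radius about $-kRe$. Finite propagation speed and approximation of $A$ by local operators give
$$\lim_{R\to\infty}\langle\xi_{g_R},X_{N,R}\,\xi_{g_R}\rangle=(\omega_1(A)-\omega_0(A))\sum_{k=1}^N\frac1k .$$
Since $\|X_{N,R}\|$ is bounded in $R$, we may replace $\xi_{g_R}$ by $Q_1\xi_{g_R}$ in this limit. Its modulus is therefore at most $C$. Letting $N\to\infty$ proves the claim. ∎

By the claim, $\omega_1$ vanishes on $\mathfrak A_{\rm ac}$. It does not vanish on $\mathfrak A_{\rm c}=\ker\omega_0$. Thus $\mathrm{Sp}_{\rm sc}\beta$ is non-empty, and it equals $\{0\}$ by Theorem 1(b).

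For $s=1$, assign to $\mathcal O\subset\mathbb R^{1+1}$ the norm closure of $\bigcup_n\mathfrak A(\mathcal O\times(-n,n))$. This net satisfies the assumptions of Section 1, with the same $\mathfrak A$, $H$ and $\Omega$. Its space translations are the $\beta_{te}$, so the claim gives the same conclusion. Theorem 2 is proved. ∎

**Remark (Theorem 6.2 of [D]).** Condition $L^{(1)}$(a) of [D] provides a Schwartz function $g$ with $\int g=1$ and the following property. For local $A\in\ker\omega_0$, the operator $A(g)=\int g(t)\alpha_{(t,0)}A\,dt$ satisfies $u_{\omega,A(g)}\in L^1$ for all $E$ and $\omega\in S_E$.

Then $\hat u_{\omega,A(g)}$ is bounded and compactly supported, so $A(g)\in\mathfrak A_{\rm ac}$. By (4), $A-A(g)\in\mathfrak A_{\rm ac}$. Hence this condition implies $\mathrm{Sp}_{\rm sc}\beta=\emptyset$ in every dimension.

## Appendix. The spacetime spectrum

Here $\gamma=\alpha$, and $P(dp)$ is the spectral measure of $U$. Nothing above depends on this appendix.

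**Proposition A** ([D, Theorem 4.3])**.** We have $\mathrm{Sp}_{\rm pp}U=\{0\}$, and
$$\mathrm{Sp}_{\rm c}U-\mathrm{Sp}_{\rm c}U\subset\mathrm{Sp}_{\rm c}\alpha,\qquad \pm\mathrm{Sp}_{\rm ac}U\subset\mathrm{Sp}_{\rm ac}\alpha^*,\qquad \pm\mathrm{Sp}_{\rm sc}U\subset\mathrm{Sp}_{\rm sc}\alpha .$$

*Proof* (following [D]). Put $\varphi_\xi=\langle\xi,\cdot\,\Omega\rangle$. Up to normalization, $\hat u_{\varphi_\xi,A}$ is the measure $\langle\xi,P(dp)A\Omega\rangle$. Since $\Omega$ is cyclic, the supports of these measures have dense union in the spectral support of $\xi$. Formula (3) computes their atoms and gives $\mathcal H_{\rm pp}=\mathbb C\Omega$.

If $\xi\in\mathcal H_{\rm ac}$, all these measures are absolutely continuous, so $\varphi_\xi\in\mathcal T_{\rm ac}$. Next, testing with the dense set of $\xi$ of bounded energy shows that $\mathfrak A_{\rm ac}\Omega\subset\mathcal H_{\rm ac}$. So for $\xi\in\mathcal H_{\rm sc}$, the functional $\varphi_\xi$ kills $I$ and descends to $\mathfrak A_{\rm c}/\mathfrak A_{\rm ac}$. This proves the last two inclusions with the plus sign. Taking adjoints gives the minus sign.

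Finally, for $p_1,p_2\in\mathrm{Sp}_{\rm c}U$, choose orthogonal unit vectors $\xi_i$ with spectral supports arbitrarily close to $p_i$. The functional $\varphi=\langle\xi_1,\cdot\,\xi_2\rangle\in\mathcal T_{\rm c}$ is non-zero on $\mathfrak A$, and every $\hat u_{\varphi,A}$ is supported near $p_1-p_2$. Thus $p_1-p_2\in\mathrm{Sp}_{\rm c}\alpha^*=\mathrm{Sp}_{\rm c}\alpha$. ∎

This proof also applies in the abstract setting of [D, §4]. There, the hypothesis $\ker\omega_0\subset\mathfrak A_{\rm c}$ is formula (3), and Condition $\hat S$ supplies the dense set of test vectors.

**Proposition B** ([D, Theorem 5.2])**.** Suppose $\mathrm{Sp}\,U=\{0\}\cup\mathfrak h\cup\mathfrak g$, where $m>0$, $\mathfrak h=\{p^2=m^2,\ p^0>0\}$ and $\mathfrak g=\{p^2\ge4m^2,\ p^0>0\}$. Then
$$\mathrm{Sp}_{\rm c}\alpha=\mathrm{Sp}_{\rm c}\alpha^*=\mathbb R^{s+1},\qquad \pm\mathfrak h\subset\mathrm{Sp}_{\rm sc}\alpha,\qquad \pm\mathfrak g\subset\mathrm{Sp}_{\rm ac}\alpha^* .$$

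*Proof.* We have $\mathfrak g-\mathfrak g=\mathbb R^{s+1}$. The set $\mathfrak h$ is an isolated, Lebesgue-null part of the spectrum that carries no atoms. By Proposition A, it remains to show $\mathfrak g\subset\mathrm{Sp}_{\rm ac}U$. We write out the standard two-particle Haag–Ruelle construction (see [Ha]).

Take distinct $p_1,p_2\in\mathfrak h$ with non-zero spatial parts. The sums of such pairs are dense in $\mathfrak g$. Put $E(\mathbf p)=(m^2+|\mathbf p|^2)^{1/2}$, and choose spacelike separated closed balls $V_i$ about the points $(1,\nabla E(\mathbf p_i))$.

Let $N_i$ be a closed ball about $p_i$ of diameter less than $m$. Take it so small that it meets $\mathrm{Sp}\,U$ only in $\mathfrak h$, avoids $\mathbf p=0$, and is mapped by $(1,\nabla E)$ into the interior of $V_i$. Choose $F_i\in C_c^\infty$ supported in $N_i$, and smooth local $A_i$, such that $\eta_i=\int F_i(p)P(dp)A_i\Omega\ne0$. Set

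$$B_i(t)=\int f_{i,t}(x)\,\alpha_xA_i\,dx,\qquad f_{i,t}(x)=\int\frac{dp}{(2\pi)^{s+1}}\,e^{-ipx+it(p^0-E(\mathbf p))}F_i(p).$$

Then $B_i(t)\Omega=\eta_i$ for all $t$. The functions $f_{i,t}$ and $\partial_tf_{i,t}$ are uniformly bounded. By integration by parts, they are $O((t+|x|)^{-n})$ outside $tV_i$ for every $n$, as $t\to\infty$. So the $B_i(t)$ have polynomially bounded norms, and by locality the commutators between indices $1$ and $2$ used below decay faster than every power of $t$.

Since $\partial_t(B_1B_2\Omega)=[\partial_tB_1,B_2]\Omega$, the limit $\Psi=\lim_{t\to\infty}B_1B_2\Omega$ exists. The vector $B_1^*\alpha_x(B_1)\Omega$ has energy below $m$, so it is a multiple of $\Omega$. Therefore

$$\langle\Psi,U(x)\Psi\rangle=\lim_{t\to\infty}\omega_0\big(B_2^*\alpha_x(B_2)\,B_1^*\alpha_x(B_1)\big)=\langle\eta_1,U(x)\eta_1\rangle\langle\eta_2,U(x)\eta_2\rangle .$$

The spectral measure of $\Psi$ is thus the convolution of those of $\eta_1$ and $\eta_2$. These two measures live on $\mathfrak h$. They are absolutely continuous in $\mathbf p$, by Lemma 2 applied to $A_i$ and, through polarization, to $\varphi_\xi$ with $\xi=\int\overline{F_i(p)}P(dp)\eta_i$.

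The map $(\mathbf p,\mathbf q)\mapsto(E(\mathbf p)+E(\mathbf q),\mathbf p+\mathbf q)$ is a submersion for $\mathbf p\ne\mathbf q$. Hence the convolution is absolutely continuous. It is also non-zero and supported in $N_1+N_2$. Shrinking the balls gives $p_1+p_2\in\mathrm{Sp}_{\rm ac}U$. ∎
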